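\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ce}{\mathcal{C}_\varepsilon}
\newcommand{\Cw}{\mathcal{C}_\omega}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\tg}{\mathsf{g}}
\renewcommand{\th}{\mathsf{h}}
\newcommand{\tk}{\mathsf{k}}
\newcommand{\tp}{\mathsf{p}}
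\newcommand{\ts}{\mathsf{s}}
\newcommand{\tu}{\mathsf{u}}
\newcommand{\tor}{\mathsf{or}}

\title{Modularity of Almost-Sure Termination\\ for Full Probabilistic Term Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central modularity theorem for term rewrite systems (TRSs), due to Gramlich and Ohlebusch, states that $\Ce$-termination is preserved under disjoint unions. We show that this theorem, and even the modularity of simple termination, fails for almost-sure termination (AST) of probabilistic TRSs. We then prove its correct probabilistic counterpart: AST becomes modular if $\Ce$ is extended by rules that make arbitrarily many copies of a term. No finite system can replace these rules. The new theorem covers all non-duplicating AST systems, all systems proved AST by multilinear polynomial interpretations, and all $\Ce$-terminating TRSs. It also yields the theorems of Rusinowitch and Middeldorp for AST.
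\end{abstract}

\section{Introduction}

To prove termination of a large TRS, one wants to combine proofs for its parts. Toyama showed that this can fail even if the parts have no symbol in common \cite{Toy87}. However, the disjoint union of two terminating TRSs does terminate if both are non-collapsing or both are non-duplicating \cite{Rus87}, if one of them has both properties \cite{Mid89}, or if both are simply terminating \cite{KO92}. These results are unified by a theorem of Gramlich \cite{Gra94} and Ohlebusch \cite{Ohl94}. A TRS is \emph{$\Ce$-terminating} if it still terminates after adding the rules $\tc(x,y)\to x$ and $\tc(x,y)\to y$ for a fresh symbol $\tc$. The theorem states that this property is preserved under disjoint unions. Moreover, if a disjoint union of two terminating TRSs does not terminate, then one of them is not $\Ce$-terminating and the other is collapsing. The same two rules justify the restriction to usable rules in the dependency pair framework for full rewriting \cite{GTSF06}.

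For \emph{probabilistic} TRSs (PTRSs) \cite{BG05,ADY20}, the basic property is \emph{almost-sure termination} (AST), i.e., termination with probability $1$. Kassing and Giesl made modular proofs possible for innermost rewriting by adapting dependency pairs \cite{KG23}. They also observed why full rewriting is harder: a rule can copy an unevaluated subterm, and the copies then make independent random choices. Their later dependency pair criterion for full AST requires non-duplicating rules \cite{KG24}. The closest work to ours is \cite{KG25}. It shows that innermost AST is modular and that AST is preserved under signature extensions. It obtains modularity for full rewriting by reduction to the innermost case, e.g., for non-overlapping linear PTRSs. To our knowledge, it was open which of the classical theorems above hold for AST.

In this paper, we answer this question for all of them, for full rewriting and arbitrary start terms. We introduce a system $\Cw$ that can make any number of copies of a term and then select one of them.
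\begin{itemize}
\item AST together with $\Cw$ is modular, and the Gramlich--Ohlebusch description of counterexamples holds with $\Cw$ in place of $\Ce$ (Thm.~\ref{thm:main}). There are no assumptions on linearity, overlaps, or duplication.
\item This property holds for three large classes of systems (Thm.~\ref{thm:criteria}). The theorems of Rusinowitch and Middeldorp follow for AST (Cor.~\ref{cor:RM}). For non-duplicating PTRSs, constructors may also be shared (Cor.~\ref{cor:shared}).
\item The theorems of Kurihara--Ohuchi and Gramlich--Ohlebusch themselves are false for AST (Thm.~\ref{thm:simple}), and no finite PTRS can take the role of $\Cw$ (Thm.~\ref{thm:finite}).
\end{itemize}

\section{Probabilistic Term Rewriting}

We use standard notions of term rewriting \cite{BN98}. Signatures and the set of variables are countable. A \emph{PTRS} $\R$ over the signature $\Sigma_\R$ is a countable set of rules $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$. Here $\ell$ is not a variable, all variables of $r_j$ occur in $\ell$, and the $p_j>0$ add up to $1$. A \emph{step} $s\to\{p_1:t_1,\ldots,p_k:t_k\}$ selects an instance $\ell\sigma$ at any position of $s$, and its \emph{outcome} $t_j$ results from replacing this instance by $r_j\sigma$. We write $s\Rightarrow t_j$, and we call $t$ a \emph{reduct} of $s$ if $s\Rightarrow^* t$. A TRS is a PTRS where always $k=1$.

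A PTRS is \emph{collapsing} if some $r_j$ is a variable. It is \emph{duplicating} if some variable occurs more often in some $r_j$ than in the corresponding $\ell$. Roots of left-hand sides are \emph{defined} symbols, and all other symbols are \emph{constructors}. Rules $f(x_1,\ldots,x_n)\to x_i$ with distinct variables are \emph{projections}. We write $\R\oplus\SSS$ for the union of PTRSs with disjoint signatures. A property is \emph{modular} if it carries over from $\R$ and $\SSS$ to $\R\oplus\SSS$.

\begin{definition}[AST \cite{ADY20,KG23}]
A \emph{rewrite sequence tree} (RST) is a possibly infinite tree of terms in which the children of each inner node are the outcomes of a step from that node. The probability of a node is the product of the probabilities on its path. A term $t$ is \emph{AST} if in every RST with root $t$, the probabilities of the leaves add up to $1$. A PTRS is AST if all terms are.
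\end{definition}

\begin{example}\label{ex:G}
The PTRS $\GG$ with the rule $\tg\to\{\hf:\O,\ \hf:\ts(\tg)\}$ is AST. Evaluating $\tg$ yields a numeral $\ts^Z(\O)$ with $\Pr(Z\ge n)=2^{-n}$. So $\tg$ has infinitely many reducts, although $\GG$ is finite.
\end{example}

For simulations, it is convenient to allow additional randomness. A \emph{run} proceeds in rounds. In each round, it either performs a step on the current term or makes an auxiliary random experiment with countably many results. (A trivial experiment means that the run waits.) The choice may depend on the whole past. Given the past, the outcome of a step has the distribution prescribed by the rule. A run is \emph{finite} if it performs only finitely many steps. We abbreviate ``almost surely'' by ``a.s.''.

\begin{lemma}[Runs]\label{lem:runs}
A term is AST iff every run from it is a.s.\ finite.
\end{lemma}
\begin{proof}
An RST describes a run, and its leaves carry the probability that this run is finite. Conversely, take any run. Its \emph{history} records the steps (position and rule) and the indices of their outcomes. For each finite history $h$ of positive probability, let $\nu_h$ be the conditional distribution of the next step, including the value ``none''. Given $h$ and the next step, the outcome has the prescribed distribution. Now draw one value from every $\nu_h$ independently. This gives a random RST, and following it yields a history with the same distribution as in the given run. If this history is infinite with positive probability, then by Fubini's theorem the leaves of some RST have total probability below $1$.
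\end{proof}

We often show that steps of some kind a.s.\ occur only finitely often, and then argue ``after the last such step''. Formally, we condition on the first $n$ rounds, stop the run before the next step of this kind, and take the union over the countably many $n$ and pasts. The kind of a step will always be known before its outcome is drawn.

\begin{lemma}[Closure Properties]\label{lem:closure}
\begin{enumerate}
\item[(a)] Subterms and reducts of AST terms are AST.
\item[(b)] If $t_1,\ldots,t_n$ are AST, then every run that rewrites the components of the tuple $(t_1,\ldots,t_n)$ in any interleaving is a.s.\ finite.
\item[(c)] If $t_1,\ldots,t_n$ are AST and all rules for $f$ are projections, then $f(t_1,\ldots,t_n)$ is AST.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A run of a subterm can be performed in its context, and every reduct can be reached with positive probability. (b) For each component, the steps in the other components are auxiliary experiments. (c) By (b), there are a.s.\ finitely many steps before the first root step, and a root step yields a reduct of some $t_i$.
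\end{proof}

A non-AST term is \emph{minimal} if all its proper subterms are AST. Every non-AST term has a minimal non-AST subterm, whose root is defined by Lemma~\ref{lem:closure}(c).

\section{Resampling and Modularity for Probabilistic Term Rewriting}

Gramlich's proof \cite{Gra94} replaces each subterm from the other system by a $\tc$-list of the terms that it can turn into. For PTRSs, there are two obstacles. First, such a list may have to be infinite (Ex.~\ref{ex:G}). Second, one random outcome in the original term would have to be reproduced in many entries of the list, which are evaluated independently. We overcome both by repeating a random experiment until it has the desired result.

\begin{definition}[$\Cw$-AST]
Let $x^{[1]}=x$ and $x^{[n+1]}=\tc(x,x^{[n]})$. We define the TRSs
\[
\Ce=\{\tc(x,y)\to x,\ \ \tc(x,y)\to y\}\qquad\text{and}\qquad \Cw=\Ce\cup\{\tu(x)\to x^{[n]}\mid n\ge1\}.
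\]
A PTRS $\R$ is \emph{$\Cw$-AST} if $\R\oplus\Cw$ is AST, and \emph{$\Ce$-AST} if $\R\oplus\Ce$ is AST. Here $\tc$ and $\tu$ are always renamed to fresh symbols.
\end{definition}

The lexicographic path order with $\tu>\tc$ shows that $\Cw\oplus\Cw$ terminates. So $\Cw$ is itself $\Cw$-AST and $\Ce$-terminating. The following is our main result.

\begin{theorem}[Modularity of $\Cw$-AST]\label{thm:main}
Let $\R_1$ and $\R_2$ be PTRSs with disjoint signatures.
\begin{enumerate}
\item If $\R_1$ and $\R_2$ are $\Cw$-AST, then so is $\R_1\oplus\R_2$.
\item If $\R_1$ and $\R_2$ are AST but $\R_1\oplus\R_2$ is not, then one of them is not $\Cw$-AST and the other is collapsing.
\end{enumerate}
\end{theorem}

For the proof, we first make precise what $\tu$ achieves. For terms of $\R\oplus\Cw$, we write $s\rightsquigarrow t$ if for every $\eta>0$, some run from $s$ with a bounded number of steps ends in $t$ with probability at least $1-\eta$. This relation is reflexive, transitive, and closed under contexts, and it contains all $\Cw$-steps. If $s\rightsquigarrow t$, then $t$ is a reduct of $s$.

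\begin{lemma}[Resampling]\label{lem:resample}
If $t$ is a reduct of $e$ in $\R\oplus\Cw$, then $\tu(e)\rightsquigarrow t$.
\end{lemma}
\begin{proof}
Fix a sequence $e\Rightarrow^* t$. An attempt to follow it succeeds with some probability $q>0$. Rewrite $\tu(e)$ to $e^{[n]}$, make one attempt on each copy of $e$, and project to a successful copy. This fails with probability at most $(1-q)^n$.
\end{proof}

Now consider a union $\R\oplus\SSS$. We call the symbols and rules of $\R$ \emph{black} and those of $\SSS$ \emph{white}. Variables of the start term are never instantiated and count as white constants. A term has the color of its root. A subterm is \emph{special} if it occurs at the root or directly below a symbol of the other color. A \emph{top step} is a step with a black rule at a position that has only black symbols above it.

\begin{lemma}[Origins of Special Subterms]\label{lem:origin}
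Let $s\Rightarrow t$ and let $b'$ be a special subterm of $t$. Then $s$ has a special subterm $b$ of the same color with $b=b'$ or $b\Rightarrow b'$.
\end{lemma}
\begin{proof}
Let the step replace $\ell\sigma$ by $r\sigma$ at position $\pi$, and let $b'=t|_\tau$. If $\tau$ is parallel to $\pi$ or strictly above it, take $b=s|_\tau$. The same choice works if $\tau=\pi$ and $b'$ has the color of the rule. If $b'$ lies strictly inside the instance $x\sigma$ of a variable of $r$, then it occurs below the same symbol in $\ell\sigma$. In all remaining cases, $b'$ is an instance $x\sigma$ whose color differs from that of the rule. Then $b'$ occurs in $\ell\sigma$ directly below a symbol of $\ell$, so it is special in $s$.
\end{proof}

The next lemma is the core of the proof. It makes no assumption on $\SSS$, which need not even be AST.

\begin{lemma}[Top Steps]\label{lem:top}
If $\R$ is $\Cw$-AST, then every run of $\R\oplus\SSS$ a.s.\ performs only finitely many top steps.
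\end{lemma}
\begin{proof}
Let $e_1,e_2,\ldots$ enumerate all terms over $\Sigma_\R\cup\{\tc,\tu\}$. Let $E_0$ be a variable and $E_k=\tc(\tu(e_k),E_{k-1})$. By recursion on subterms, we map the terms of $\R\oplus\SSS$ to terms of $\R\oplus\Cw$:
\[
\Phi(f(t_1,\ldots,t_n))=f(\Phi(t_1),\ldots,\Phi(t_n))\ \text{ for black } f,\qquad \Phi(w)=E_{k(w)}\ \text{ for white } w.
\]
Here $k(w)$ is the least $k\ge 0$ such that for every black special subterm $b$ of $w$, the term $\Phi(b)$ is a reduct of one of $e_1,\ldots,e_k$. This number exists, since there are finitely many such $b$ and each $\Phi(b)$ is some $e_i$. We claim:
\begin{enumerate}
\item[(i)] If $s\to\{p_1:t_1,\ldots,p_k:t_k\}$ is a top step, then $\Phi(s)\to\{p_1:\Phi(t_1),\ldots,p_k:\Phi(t_k)\}$.
\item[(ii)] If $t$ is an outcome of any other step from $s$, then $\Phi(s)\rightsquigarrow\Phi(t)$.
\end{enumerate}
Claim (i) holds because $\Phi$ commutes with black symbols. As $\Phi$ is a function, this includes rules that are not left-linear.

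We prove (ii) by induction on the size of $s$. If $s$ is black, then the step is a non-top step of one of its arguments, and we use closure under contexts. So let $s$ be white, and let $b'$ be a black special subterm of $t$. By Lemma~\ref{lem:origin}, $s$ has a black special subterm $b$ with $b=b'$ or $b\Rightarrow b'$. Since $b$ is a proper subterm of $s$, (i) and the induction hypothesis show that $\Phi(b')$ is a reduct of $\Phi(b)$. Hence $\Phi(b')$ is a reduct of some $e_i$ with $i\le k(s)$. If $t$ is white, this gives $k(t)\le k(s)$, and $E_{k(s)}$ rewrites to $E_{k(t)}$ by projections. If $t$ is black, we take $b'=t$ and obtain $E_{k(s)}\rightsquigarrow\tu(e_i)\rightsquigarrow\Phi(t)$ by Lemma~\ref{lem:resample}.

Now let $\rho$ be a run of $\R\oplus\SSS$ that has infinitely many top steps with probability $p$. We define a run $\rho'$ of $\R\oplus\Cw$ that simulates $\rho$, such that its term is $\Phi(s)$ whenever the term of $\rho$ is $s$. It copies the auxiliary experiments of $\rho$. It performs each top step according to (i) and uses the outcome as the outcome for $\rho$. If the $n$-th step of $\rho$ is not a top step, then $\rho'$ draws its outcome $t$ in an auxiliary experiment. Afterwards it attempts to reach $\Phi(t)$ according to (ii), with failure probability at most $2^{-n-1}$. If an attempt fails, $\rho'$ stops.

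The attempts use randomness independent of $\rho$. So given the whole of $\rho$, they all succeed with probability at least $1-\sum_{n\ge1}2^{-n-1}=\hf$. Thus $\rho'$ is infinite with probability at least $p/2$, and Lemma~\ref{lem:runs} implies $p=0$.
\end{proof}

\begin{lemma}[Minimal Non-AST Terms]\label{lem:min}
Let $t$ be a minimal non-AST term of $\R\oplus\SSS$ with root in $\Sigma_\R$. Then
\begin{enumerate}
\item[(a)] $\R$ is not $\Cw$-AST, and
\item[(b)] if $\R$ is AST, then $\SSS$ is collapsing.
\end{enumerate}
\end{lemma}
\begin{proof}
Every reduct of $t$ has the form $C[w_1,\ldots,w_n]$, where $C$ is a possibly empty black context and the $w_i$ are white. By Lemma~\ref{lem:origin}, each $w_i$ is a reduct of a white subterm of $t$. This subterm is proper, so $w_i$ is AST. Until the next top step, a run only rewrites the tuple $(w_1,\ldots,w_n)$. By Lemma~\ref{lem:closure}(b), a run from $t$ with a.s.\ finitely many top steps is therefore a.s.\ finite. So some run from $t$ has infinitely many top steps with positive probability, and Lemma~\ref{lem:top} gives (a).

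For (b), suppose that $\SSS$ is non-collapsing. Replace all maximal white subterms by one fixed variable. Top steps become $\R$-steps with the same probabilities, and all other steps leave the image unchanged. Hence $\R$ is not AST.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For 1, the root of a minimal non-AST term of $\R_1\oplus\R_2\oplus\Cw$ would belong to one of the three components. Each of them is $\Cw$-AST, which contradicts Lemma~\ref{lem:min}(a). For 2, apply Lemma~\ref{lem:min} to a minimal non-AST term of $\R_1\oplus\R_2$.
\end{proof}

For $\SSS=\emptyset$, Lemma~\ref{lem:min}(b) recovers the result of \cite{KG25} that AST is preserved under signature extensions.

\section{Criteria for $\Cw$-AST}

To apply Thm.~\ref{thm:main}, we need ways to establish $\Cw$-AST. We begin with non-duplicating rules, where the signatures need not be disjoint. A subset $\R$ of a PTRS $\PP$ is a \emph{module} if it contains all rules of $\PP$ for every symbol that is defined in $\R$ or occurs in a right-hand side of $\R$.

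\begin{lemma}[Non-Duplicating Modules]\label{lem:module}
Let $\R$ be a module of $\PP$ that is non-duplicating and AST. Then no minimal non-AST term of $\PP$ has a root that is defined in $\R$.
\end{lemma}
\begin{proof}
Let $f$ be defined in $\R$, let $t_1,\ldots,t_n$ be AST, and consider a run from $f(t_1,\ldots,t_n)$. We mark the root position as \emph{new} and all other positions as \emph{old}. A step is new or old according to its position. We maintain that all positions above a new position are new, and that all rules for a symbol at a new position are in $\R$.

After an old step, the whole replaced subterm is old. A new step uses a rule of $\R$, say with left-hand side $\ell$ and outcome $r$. We mark the function symbols of $r$ as new. Since $\R$ is non-duplicating, we can map the variable occurrences of $r$ injectively to occurrences of the same variables in $\ell$. Their instances inherit the marks along this map. This preserves both invariants.

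We also maintain a tuple of terms, initially $(t_1,\ldots,t_n)$. To each maximal old subterm, we assign an occurrence of the same term in the tuple, such that these occurrences are pairwise parallel. An old step is performed in the tuple as well, with the same outcome. A new step leaves the tuple unchanged. After a new step, the maximal old subterms stem from pairwise parallel old subterms, by injectivity. So we can assign the corresponding occurrences to them.

Thus the old steps form a run of the tuple, and by Lemma~\ref{lem:closure}(b) there are a.s.\ finitely many. After the last one, the run only uses $\R$. So it is a.s.\ finite, because AST is preserved under signature extensions.
\end{proof}

\begin{theorem}[Criteria for $\Cw$-AST]\label{thm:criteria}
A PTRS $\R$ is $\Cw$-AST in each of the following cases.
\begin{enumerate}
\item $\R$ is non-duplicating and AST.
\item $\R$ is finite and satisfies the criterion of \cite{KG23}. That is, there is a strictly monotonic interpretation $\Pol$ over $\IN$ by multilinear polynomials with natural coefficients, such that every rule $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$ satisfies $\Pol(\ell)\ge\sum_j p_j\cdot\Pol(r_j)$, and $\Pol(\ell)>\Pol(r_j)$ for some $j$.
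\item $\R$ is a $\Ce$-terminating TRS.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The root of a minimal non-AST term of $\R\oplus\Cw$ is not defined in $\R$ by Lemma~\ref{lem:module}. It is not defined in $\Cw$ by Lemma~\ref{lem:min}(a).

2. We use a lexicographic supermartingale, in the spirit of \cite{ACN18}. For a parameter $N\ge1$, interpret $\tc(x,y)$ by $x+y+1$, $\tu(x)$ by $N\cdot(x+1)$, and the variables of a term by $0$. The value $[t]$ of a term is then a polynomial in $N$ with natural coefficients $a_i(t)$. For fixed $N$, every context acts as a map $x\mapsto\alpha x+\beta$ with $\alpha\ge1$. Moreover, the rule $\tu(x)\to x^{[n]}$ is strictly decreasing for $N\ge n$. So for every step $t\to\{p_1:t_1,\ldots,p_k:t_k\}$ we have
\[
[t]\ \ge\ \textstyle\sum_j p_j\cdot[t_j]\ \text{ for all large } N,\qquad\text{and}\qquad [t_j]\ne[t]\ \text{ for some } j.
\]
In particular, the degree never increases along a run. Let the \emph{level} of the step be the largest $i$ with $a_i(t_j)\ne a_i(t)$ for some $j$. It is at most the degree for the start term. A step of level at most $i$ satisfies $\sum_j p_j\, a_i(t_j)\le a_i(t)$.

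We show by downward induction on $i$ that a.s.\ there are only finitely many steps of level $i$. After the last step of a higher level, $a_i$ is a supermartingale with values in $\IN$. So it is a.s.\ eventually constant. Each step of level $i$ changes $a_i$ with at least the smallest probability occurring in $\R\oplus\Cw$, which is positive. By the conditional Borel--Cantelli lemma, there are a.s.\ only finitely many such steps.

3. Both $\R$ and $\Cw$ are $\Ce$-terminating, and $\Ce$-termination is modular for arbitrary, possibly infinite TRSs \cite{Ohl94}.
\end{proof}

By case 3, $\Cw$-AST coincides with $\Ce$-termination on ordinary TRSs. Since $\Cw$ is such a TRS, Thm.~\ref{thm:main} also gives an exact characterization: \emph{$\R$ is $\Cw$-AST iff $\R\oplus\SSS$ is AST for every $\Ce$-terminating TRS $\SSS$.} So $\Cw$-AST is the largest modular class of AST systems that contains all $\Ce$-terminating TRSs.

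\begin{example}
Consider the disjoint union of three systems:
\begin{itemize}
\item the random walk $\mathsf{w}(x)\to\{\hf:x,\ \hf:\mathsf{w}(\mathsf{w}(x))\}$, which is non-duplicating and AST;
\item the rule $\td(x)\to\{\hf:x,\ \hf:\tk(x,x)\}$, where we interpret $\td(x)$ by $2x+1$ and $\tk(x,y)$ by $x+y$;
\item the usual TRS for Ackermann's function, which is $\Ce$-terminating by a path order.
\end{itemize}
The union is AST by Thm.~\ref{thm:main} and~\ref{thm:criteria}. It is collapsing and duplicating, and Ackermann's function rules out a polynomial interpretation of the whole system.
\end{example}

\begin{corollary}[Theorems of Rusinowitch and Middeldorp for AST]\label{cor:RM}
Let $\R_1$ and $\R_2$ be AST. Then $\R_1\oplus\R_2$ is AST if both are non-collapsing, if both are non-duplicating, or if one of them is non-collapsing and non-duplicating.
\end{corollary}
\begin{proof}
By Thm.~\ref{thm:main}(2) and Thm.~\ref{thm:criteria}(1), in any counterexample one system is duplicating and the other is collapsing.
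\end{proof}

Lemma~\ref{lem:module} also gives the counterpart of Ohlebusch's result on non-duplicating composable TRSs \cite{Ohl95}.

\begin{corollary}[Shared Symbols]\label{cor:shared}
A PTRS is AST if it is a union of modules that are non-duplicating and AST. In particular, this holds for a union of non-duplicating AST systems that share only constructors.
\end{corollary}

\begin{example}
With shared constructors, $\Cw$-AST cannot replace non-duplication. We vary an example from \cite{KG23}. The TRS $\tf(\ts(x))\to\tk(\tf(x),\tf(x),\tf(x))$ and the PTRS $\GG$ are $\Cw$-AST by Thm.~\ref{thm:criteria}, and they share only $\ts$. In their union, $\tf(\tg)$ yields three copies of itself with probability $\hf$. This branching process is supercritical, so the union is not AST.
\end{example}

\section{Finite Test Systems Do Not Suffice}

Now we show that the step from $\Ce$ to $\Cw$ is necessary. With $\Ce$, a term can select the best of a fixed number of samples. But an AST system can also select the best of a \emph{random} number of samples, and this number may have a heavy tail.

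Both counterexamples below use a \emph{budget} that loses one unit at a time and may be exchanged for a fresh sample. This is a variant of the random exchange process, whose recurrence was characterized by Kesten and Kellerer, see \cite{Zer18}. We prove the two estimates that we need.

\begin{lemma}[Heavy Tails]\label{lem:heavy}
Let $Z_1,Z_2,\ldots$ be independent with values in $\IN$ and $\Pr(Z_j\ge n)\ge\frac{1}{8\sqrt n}$ for all $n\ge1$. Let $b_j=\max(b_{j-1}-1,Z_j)$. If $b_0$ is large enough, then with positive probability $b_j\ge1$ for all $j$.
\end{lemma}
\begin{proof}
If $b_j=0$, then $j\ge b_0$ and $Z_1,\ldots,Z_j<j$. The latter has probability at most $(1-\frac{1}{8\sqrt j})^j\le e^{-\sqrt j/8}$. The sum of these bounds over $j\ge b_0$ is below $1$ for large $b_0$.
\end{proof}

\begin{lemma}[Light Tails]\label{lem:light}
Let $\lambda>1$, $m\ge2$, $\gamma=\log_\lambda4$, and $K=(1-1/\lambda)^{-\gamma}$. Let $Y_0,Y_1,\ldots$ be a random process in $[1,\infty)$ with constant $Y_0$. Depending on the past, let each transition be of one of two kinds, where expectations are conditional on the past.
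\begin{itemize}
\item \emph{Passive:} $\IE[Y_{n+1}]\le Y_n$.
\item \emph{Active:} $Y_n\ge\lambda$, and a fair coin is tossed. On heads, $Y_{n+1}\le Y_n/\lambda$. On tails, the conditional expectation of $Y_{n+1}$ is at most $Y_n/\lambda+m$.
\end{itemize}
Then a.s.\ only finitely many transitions are active, and $\Pr(\sup_nY_n>A)\le(Y_0+Km^{1+\gamma})/A$ for all $A>0$.
\end{lemma}
\begin{proof}
Let $\delta=1-1/\lambda$, $B=Km^{1+\gamma}=m\,(m/\delta)^\gamma$, and $H(y)=y+B\,(1-y^{-\gamma})$. On $[1,\infty)$, the function $H$ is increasing and concave, and $y\le H(y)\le y+B$. By Jensen's inequality, passive transitions do not increase the expectation of $H$. After an active transition from $y$, the expectation of $H$ is at most
\[
\hf H(y/\lambda)+\hf\,(y/\lambda+m+B)\ =\ H(y)-\delta y-By^{-\gamma}+m/2,
\]
where we used $\lambda^\gamma=4$. We have $\delta y\ge m$ or $By^{-\gamma}\ge m$, so this is at most $H(y)-1$. Thus $H(Y_n)$ is a non-negative supermartingale, and the expected number of active transitions is at most $H(Y_0)$. The second claim is the maximal inequality for non-negative supermartingales.
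\end{proof}

Our rules use some arguments as \emph{stacks}: apart from steps inside the argument, they only push or pop a unary symbol $a$. We write a stack as $a^k(t)$, where initially $k=0$ and the \emph{core} $t$ is the whole argument. A push increases the \emph{height} $k$. A pop decreases $k$ if $k>0$, and otherwise it removes the root $a$ of the core.

\begin{lemma}[Stacks]\label{lem:stack}
If a stack is initially AST, then a.s.\ its core changes only finitely often.
\end{lemma}
\begin{proof}
If we put the removed symbols back, then the steps inside the core form a run from the initial term. So a.s.\ there are finitely many. After the last one, only finitely many symbols can be removed.
\end{proof}

We also use that the time $T$ which a symmetric random walk needs to get from $1$ to $0$ is a.s.\ finite and satisfies
\begin{equation}\label{eq:walk}
\Pr(T\ge n)\ \ge\ \Pr(T>n)\ =\ 2^{-n}\tbinom{n}{\lfloor n/2\rfloor}\ \ge\ \tfrac{1}{2\sqrt n}\qquad(n\ge1).
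\end{equation}

In analogy to simple termination, a PTRS is \emph{simply AST} if it is AST after adding all projections for its symbols. Let $\R_\tf$ and $\R_\th$ consist of the following rules, together with all projections for the symbols $\ts,\tor,\tf$ and $\tp,\td,\th$, respectively.
\begin{align*}
\R_\tf:&& \tg&\to\{\hf:\O,\ \ \hf:\ts(\tg)\}\\
&& \tf(\ts(y),x)&\to\{\hf:\tf(y,x),\ \ \hf:\tf(\tor(y,x),x)\}\\[1mm]
\R_\th:&& \th(\tp(y),x)&\to\{\hf:\th(y,\td(x,x)),\ \ \hf:\th(\tp(\tp(y)),\td(x,x))\}
\end{align*}
By ``the $\tf$-rule'' and ``the $\th$-rule'' we mean the displayed rules.

\begin{theorem}[Simple AST and $\Ce$-AST Are Not Modular]\label{thm:simple}
The finite left-linear PTRSs $\R_\tf$ and $\R_\th$ are simply AST and $\Ce$-AST, and $\R_\th$ is even $\Cw$-AST. But $\R_\tf\oplus\R_\th$ is not AST.
\end{theorem}
\begin{proof}
\emph{The union is not AST.} Let $w=\th(\tp(z),\tg)$ for a variable $z$. Apply the $\th$-rule until the first argument is $z$. This takes $T$ steps, with $T$ as in \eqref{eq:walk}. Then project to the second argument, which is a $\td$-tree with $2^T$ leaves $\tg$. Evaluate all leaves and project to the largest numeral $\ts^Z(\O)$. Given $T\ge n$, we have $Z\ge n$ with probability at least $1-(1-2^{-n})^{2^n}\ge\hf$. Hence $\Pr(Z\ge n)\ge\frac{1}{4\sqrt n}$.

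Now apply the $\tf$-rule to $\tf(\ts^b(\O),w)$ with $b\ge1$. After the second outcome, evaluate the new copy of $w$ as above, and project $\tor$ to the larger numeral. After the first outcome, set $Z=0$. In both cases we reach $\tf(\ts^{\max(b-1,Z)}(\O),w)$, and overall $\Pr(Z\ge n)\ge\frac{1}{8\sqrt n}$. By Lemma~\ref{lem:heavy}, for large $b$ this can be repeated forever with positive probability.

\smallskip
\emph{$\R_\th$ is $\Cw$-AST.} By Lemmas~\ref{lem:closure}(c) and~\ref{lem:min}(a), a minimal non-AST term of $\R_\th\oplus\Cw$ would have the root $\th$. Consider a run from it, up to the first projection at the root. Both arguments stay AST by Lemma~\ref{lem:closure}. So it suffices to show that the $\th$-rule is a.s.\ applied only finitely often at the root. The first argument is a stack for $\tp$, where projections of $\tp$ above the core just lower the height. After the last change of the core (Lemma~\ref{lem:stack}), the height is a supermartingale in $\IN$ that changes with each application of the $\th$-rule. So there are a.s.\ finitely many applications.

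\smallskip
\emph{$\R_\tf$ is AST.} The \emph{score} of a run is the number of root steps with $\ts(x)\to x$. For $\lambda>1$, let $v_\lambda(t)\in[1,\infty]$ be the supremum of $\IE[\lambda^{\text{score}}]$ over all runs from $t$. It is monotonic in $\lambda$, and $v=v_\lambda$ satisfies
\begin{gather}
v(t)\ge\textstyle\sum_jp_j\,v(t_j)\quad\text{for every step } t\to\{p_1:t_1,\ldots,p_k:t_k\},\label{eq:v1}\\
v(\ts(t))=\lambda\, v(t),\qquad v(\tor(t_1,t_2))\le v(t_1)+v(t_2).\label{eq:v2}
\end{gather}
Inequality \eqref{eq:v1} and $v(\ts(t))\ge\lambda v(t)$ follow by prepending a step to runs. A run from $\ts(t)$ induces a run from $t$ whose score is smaller by at most $1$. A run from $\tor(t_1,t_2)$ induces runs from $t_1$ and $t_2$, and its score is at most the maximum of their scores. This proves \eqref{eq:v2}.

We show by structural induction that every term $t$ is AST and has $v_\lambda(t)<\infty$ for some $\lambda>1$. This is clear for variables and $\O$. It holds for $\tg$ with any $\lambda<2$, since $\tg$ produces at least $n$ symbols $\ts$ with probability at most $2^{-n}$. For the roots $\ts$ and $\tor$, use Lemma~\ref{lem:closure}(c) and \eqref{eq:v2}.

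So let $t=\tf(t_1,t_2)$, and choose $\lambda$ such that $v(t_1)$ and $v(t_2)$ are finite. Fix a run from $t$. Let $\tf(y_n,x_n)$ be its term after $n$ rounds, where we keep $y_n$ and $x_n$ constant from the first root projection on. All $y_n$ and $x_n$ are AST by Lemma~\ref{lem:closure}. The values $Y_n=v(y_n)$ and $X_n=v(x_n)$ are finite by \eqref{eq:v1} and \eqref{eq:v2}. By \eqref{eq:v1}, $X_n$ is a supermartingale, so $\Pr(\sup_nX_n>m)\le X_0/m$.

Fix $m\ge2$ and stop the run once $X_n>m$. Then Lemma~\ref{lem:light} applies to $Y_n$, where the active transitions are the applications of the $\tf$-rule at the root. Indeed, all other rounds are passive by \eqref{eq:v1}. In an active round we have $y_n=\ts(y)$, so \eqref{eq:v2} gives $1\le v(y)=Y_n/\lambda$ and $v(\tor(y,x_n))\le Y_n/\lambda+m$. Thus the unstopped run applies the $\tf$-rule infinitely often at the root with probability at most $X_0/m$. Since $m$ is arbitrary, this probability is $0$. As the arguments are always AST, $t$ is AST.

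It remains to bound the score. Let $A=m^{2+\gamma}$ and $C=X_0+Y_0+K$. By Lemma~\ref{lem:light}, all $X_n$ and $Y_n$ are at most $A$ with probability at least $1-C/m$. The run can only score after a root projection. If it projects to a term of value at most $A$, then it scores at least $i$ with probability at most $A\lambda^{-i}$, by Markov's inequality. For large $i$ we choose $m=\lambda^{i/(3+\gamma)}$ and obtain
\[
\Pr(\text{score}\ge i)\ \le\ C/m+m^{2+\gamma}\lambda^{-i}\ =\ (C+1)\,\lambda^{-i/(3+\gamma)}.
\]
This bound does not depend on the run. Hence $v_{\lambda'}(t)<\infty$ for $1<\lambda'<\lambda^{1/(3+\gamma)}$, which completes the induction.

\smallskip
Both systems contain all their projections, so they are simply AST. Renaming $\tc$ to $\tor$ maps runs of $\R_\tf\oplus\Ce$ to runs of $\R_\tf$, so $\R_\tf$ is $\Ce$-AST.
\end{proof}

One might hope to repair this by adding a system like $\R_\th$ to $\Ce$. The next theorem shows that every finite system samples too little. Here, finite PTRSs have finite signatures.

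\begin{theorem}[No Finite Replacement for $\Cw$]\label{thm:finite}
Let $\UU$ be a finite AST system with rational probabilities. Then there are finite PTRSs $\R$ and $\SSS$ such that $\R\oplus\UU$ is AST and $\SSS$ is $\Cw$-AST, but $\R\oplus\SSS$ is not AST.
\end{theorem}

So if all finite $\Cw$-AST systems are AST together with $\UU$, then ``being AST together with $\UU$'' is not modular.

\begin{proof}
\emph{A computable bound.} By Cor.~\ref{cor:RM}, $\GG\oplus\UU$ is AST. Let $\pi_N(t)$ be the maximal probability that one of its runs from $t$ has at least $N$ steps. Then $\pi_0(t)=1$, and $\pi_{N+1}(t)$ is the maximum of $\sum_jp_j\,\pi_N(t_j)$ over the finitely many steps from $t$ (or $0$ for normal forms). So $\pi_N(t)$ is computable. The limit $\pi=\lim_N\pi_N$ satisfies the same equation. Along a run that always takes a maximizing step, $\pi$ is a bounded martingale. This run a.s.\ reaches a normal form, so $\pi(t)=0$.

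Fix a variable $z$. For each $n$, there are finitely many terms of size at most $n$ whose only variable is $z$. We can compute an $N$ with $\pi_N(t)\le4^{-n}$ for all of them, and then a number $D(n)$ that exceeds the size of every term reachable from them within $N$ steps. Thus:
\begin{itemize}
\item[$(*)$] A run of $\GG\oplus\UU$ from such a term reaches size at least $D(n)$ with probability at most $4^{-n}$.
\end{itemize}

\emph{A slow clock.} We construct a deterministic register machine $M$ that never halts and has designated transitions called \emph{ticks}, with two properties:
\begin{itemize}
\item[(M1)] From every configuration, $M$ ticks infinitely often.
\item[(M2)] From the state $q_0$ with empty registers, the $n$-th tick is transition number $\tau(n)\ge D(n)$.
\end{itemize}
Let $M'$ be a machine that, for $n=1,2,\ldots$, computes $D(n)$, counts it down, and then signals. To obtain (M1), we use the classical idea of restarting the computation, cf.\ \cite{Dav56}. The machine $M$ repeats the following loop. It increments a register $k$, clears all other registers, and copies $k$ to a timer. Then it simulates $M'$ from the beginning until the timer has run down, and it ticks if the $k$-th step of $M'$ is a signal. Each part of this loop ends from any configuration, and all later iterations work as intended. This gives (M1) and (M2).

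We write a transition of $M$ as $q(\alpha)\mapsto q'(\beta)$ with tuples $\alpha,\beta$ of terms, one for each register. The affected register changes by $r\mapsto\ts(r)$, by $\ts(r)\mapsto r$, or by $\O\mapsto\O$ for a successful zero test. The other entries are distinct variables that stay unchanged.

\smallskip
\emph{The systems.} The PTRS $\R$ consists of $\GG$ and the following rules, for all transitions $q(\alpha)\mapsto q'(\beta)$ and all states $q$. Here $\vec r$ is a tuple of distinct variables.
\begin{align*}
\tf(\ts(y),x)&\to\{\hf:\tf(y,x),\ \ \hf:q_0(\vec\O,x,\O,y,x)\}\\
q(\alpha,\ts(x'),y',y,x)&\to q'(\beta,x',y',y,x)&&\text{for non-ticks}\\
q(\alpha,\ts(x'),y',y,x)&\to q'(\beta,x',\ts(y'),y,x)&&\text{for ticks}\\
q(\vec r,x',y',y,x)&\to\tf(y,x)\\
q(\vec r,x',y',y,x)&\to\tf(y',x)
\end{align*}
So in a \emph{sampling phase}, $M$ consumes one $\ts$ from a copy $x'$ of $x$ per transition. The number $y'$ of ticks may then replace the budget $y$.

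The PTRS $\SSS$ has fresh copies $\bar q$ of the states. In $\bar\alpha$ and $\bar\beta$, the symbols $\O$ and $\ts$ are renamed to $\mathsf{o}$ and $\tp$. Its rules are the two projections for $\td$ and
\begin{align*}
\bar q(\bar\alpha,y,x)&\to\bar q'(\bar\beta,y,\td(x,x))&&\text{for non-ticks}\\
\bar q(\bar\alpha,\tp(y),x)&\to\{\hf:\bar q'(\bar\beta,y,\td(x,x)),\ \ \hf:\bar q'(\bar\beta,\tp(\tp(y)),\td(x,x))\}&&\text{for ticks}\\
\bar q(\vec r,y,x)&\to x.
\end{align*}

\emph{$\R\oplus\SSS$ is not AST.} Let $w=\bar q_0(\vec{\mathsf{o}},\tp(z),\tg)$. Run the machine until the argument $y$ is $z$. This takes $T$ ticks with $T$ as in \eqref{eq:walk}, and it creates $2^{\tau(T)}$ copies of $\tg$. Evaluate them and project to the largest numeral. As in Thm.~\ref{thm:simple}, this numeral is at least $\tau(n)$ with probability at least $\frac1{4\sqrt n}$. In that case, a sampling phase of $\R$ gets at least $n$ ticks from it. If we always keep the larger budget, then Lemma~\ref{lem:heavy} shows that $\tf(\ts^b(\O),w)$ is not AST for large $b$.

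\smallskip
\emph{$\SSS$ is $\Cw$-AST.} As for $\R_\th$, a minimal non-AST term of $\SSS\oplus\Cw$ would have a state as its root, and its arguments stay AST. So it suffices to show that a.s.\ there are finitely many machine transitions at the root. The registers and $y$ are stacks. After the last change of a core, these transitions are correct transitions of $M$ on the heights of the registers. By (M1), infinitely many transitions would contain infinitely many ticks. But the ticks perform a symmetric random walk on the height of $y$, and no tick is possible once this height is $0$.

\smallskip
\emph{$\R\oplus\UU$ is AST.} Since $\R$ is non-collapsing, Lemma~\ref{lem:min}(b) shows that the root of a minimal non-AST term is not from $\UU$. As $\tg$ is AST, the root is $\tf$ or a state. Along a run, the root stays of this kind and its arguments stay AST. So it suffices to show that a.s.\ there are finitely many root steps. Every sampling phase a.s.\ has finitely many, by Lemma~\ref{lem:stack} for $x'$. It remains to bound the applications of the probabilistic $\tf$-rule at the root, and we may assume that the start term has the root $\tf$.

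The last argument $x$ is AST, so a.s.\ it is rewritten only finitely often. The budget is a stack, and once it has been replaced by a numeral $y'$, we regard $\O$ as its core. So a.s.\ its core changes only finitely often. We consider the run after the last change of $x$ and of this core. From then on, the $\tf$-rule requires that the budget has a height $b\ge1$.

Let $\bar x$ result from $x$ by replacing all variables, and all maximal subterms whose root is $\tf$ or a state, by $z$. Rewriting such a subterm again yields a term of this kind. So this replacement maps runs of $\R\oplus\UU$ from $x$ to runs of $\GG\oplus\UU$ from $\bar x$. Let $Z$ be the number of ticks in a sampling phase started by the $\tf$-rule. By (M2), $Z\ge n$ requires removing at least $D(n)$ symbols $\ts$ from the copy of $x$. If we put them back, we get a run from $\bar x$ that reaches size at least $D(n)$. By $(*)$, we have $\Pr(Z\ge n)\le4^{-n}$ for all $n\ge|\bar x|$, regardless of the past. Hence $\IE[2^Z]\le m$ for some $m\ge2$ that depends only on $x$.

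Now observe $Y=2^b$ at the applications of the $\tf$-rule at the root. (If an application is the last one, halve $Y$ and keep it constant afterwards.) The first outcome halves $Y$. After the second outcome, the next value is at most $\max(2^{b-1},2^Z)\le Y/2+2^Z$. So each application is an active transition in the sense of Lemma~\ref{lem:light} with $\lambda=2$, and a.s.\ there are only finitely many.
\end{proof}

\section{Conclusion}

The classical theorems on disjoint unions considered here fall into two groups. Those of Rusinowitch and Middeldorp remain true for AST under full rewriting. Those of Kurihara--Ohuchi and Gramlich--Ohlebusch fail, because a random number of samples is more powerful than any fixed number. The modular property that takes their place is $\Cw$-AST. By Thm.~\ref{thm:criteria}, non-duplicating AST systems, systems handled by polynomial interpretations, and $\Ce$-terminating TRSs can be combined freely in disjoint unions, whichever technique was used for each part.

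We have not considered positive AST or a counterpart of the theorem for left-linear confluent TRSs \cite{TKB95}, and our criteria have not been implemented.

\end{document}
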